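# Multiplicative Diophantine approximation on manifolds over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an $S$-arithmetic Baker–Sprindžuk theorem over every number field, in a form invariant under the group of $S$-units and with a logarithmic loss. For analytic manifolds we obtain the convergence case of a multiplicative Khintchine theorem, and we show that its series condition cannot be weakened. This treats the case of infinite unit groups, which Kleinbock and Tomanov left open.

## 0. Introduction

**0.1.** Kleinbock and Margulis [KM] proved the conjectures of Baker and Sprindžuk: almost no point of a nondegenerate submanifold of $\mathbb R^n$ is very well multiplicatively approximable. Their theorem was refined to a Khintchine-type convergence statement in [BKM] and extended to friendly measures in [KLW]. Kleinbock and Tomanov [KT] carried it over to products of real and $p$-adic manifolds. Khintchine-type theorems in that setting, over $\mathbb Q$, are in [MS] and [DG]. See [BDY] and [CSTY] for recent work on the simultaneous problem over $\mathbb R$.

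In [KT, §13.1] the multiplicative theory over a number field is singled out as a separate problem, the obstacle being the units. Multiplicative Khintchine theorems are asked for in [KT, §13.2]. The present paper addresses these two questions together.

Let $K$ be a number field, with absolute values $|\cdot|_v$ normalized so that the product formula holds. Let $S$ be a finite set of places containing the Archimedean ones. Write $s=\#S$, let $\mathcal O$ be the ring of $S$-integers, and put $K_S=\prod_{v\in S}K_v$ and $c(z)=\prod_{v\in S}|z|_v$. Thus $c(z)\ge1$ for nonzero $z\in\mathcal O$. For nonzero $\mathbf q=(q_0,\dots,q_n)\in\mathcal O^{n+1}$ put
$$
\|\mathbf q\|_v=\max_i|q_i|_v,\qquad H(\mathbf q)=\prod_{v\in S}\|\mathbf q\|_v,\qquad \Pi(\mathbf q)=\prod_{q_i\ne0}c(q_i).
$$
Approximation takes place at a nonempty set of places $\Sigma\subset S$. For $\mathbf y=(\mathbf y_v)\in\prod_{v\in\Sigma}K_v^n$ put
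$$
L_v(\mathbf q)=q_0+y_{1,v}q_1+\dots+y_{n,v}q_n,\qquad D_{\mathbf y}(\mathbf q)=\prod_{v\in\Sigma}\frac{|L_v(\mathbf q)|_v}{\|\mathbf q\|_v}.
$$
The quantities $H$, $\Pi$ and $D_{\mathbf y}$ are unchanged when $\mathbf q$ is multiplied by a unit. We say that $\mathbf y$ is *very well multiplicatively approximable*, or VWMA, if for some $\varepsilon>0$ the inequality
$$
D_{\mathbf y}(\mathbf q)\,\Pi(\mathbf q)\le H(\mathbf q)^{-\varepsilon}\tag{0.1}
$$
has solutions with $H(\mathbf q)$ arbitrarily large. The model is the inequality in Schlickewei's Subspace Theorem [Sc]. When $s>1$ one cannot use $\Pi$ in place of $H$ on the right, because $\Pi=1$ on every vector of units.

**0.2.** Our first result has the hypotheses of [KT, Theorem 10.4], whose terminology we keep. In particular, a map $\mathbf f$ is *$\mu$-good* at a point if all linear combinations of $1,f_1,\dots,f_n$ are $(C,\alpha)$-good on some neighborhood of it, with common $C$ and $\alpha$. It is *$\mu$-nonplanar* there if these functions are linearly independent on the intersection of $\operatorname{supp}\mu$ with every neighborhood of the point.

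**Theorem.** *For $v\in\Sigma$ let $X_v$ be a metric space with a measure $\mu_v$, such that $X=\prod X_v$ is Besicovitch and $\mu=\prod\mu_v$ is Federer. Let $\mathbf f=(\mathbf f_v)$, where $\mathbf f_v:X_v\to K_v^n$ is continuous, and is $\mu_v$-good and $\mu_v$-nonplanar almost everywhere. Then for $\mu$-almost every $x$ there is $A>0$ such that*
$$
D_{\mathbf f(x)}(\mathbf q)\,\Pi(\mathbf q)\ge\big(\log H(\mathbf q)\big)^{-A}\tag{0.2}
$$
*whenever $H(\mathbf q)$ is large enough. In particular, $\mathbf f(x)$ is not VWMA.*

For $K=\mathbb Q$ and $S=\Sigma\cup\{\infty\}$, a primitive integer solution of [KT, (0.5)] satisfies (0.1), whether or not $\infty\in\Sigma$. So the two cases of [KT, Theorem 10.4] follow from one statement.

The theorem says more even over $\mathbb Q$. Fix a finite set of primes, and let $[a]$ be the largest divisor of $|a|$ coprime to them. Take $\Sigma=\{\infty\}$ and $\mathbf f(x)=(x,\dots,x^n)$. Then for almost every real $x$, every primitive integer polynomial of degree at most $n$ and large height $H$ satisfies
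$$
|a_0+a_1x+\dots+a_nx^n|\ \ge\ \frac{H}{(\log H)^A\prod_{a_i\ne0}[a_i]}.
$$

**0.3.** The second result determines the power of the logarithm. Here, as in [BKM], the constant term is treated differently from the other coordinates. Let $\Pi'(\mathbf q)$ be the product of $c(q_i)$ over the nonzero $q_i$ with $i\ge1$, and consider
$$
D_{\mathbf y}(\mathbf q)\,H(\mathbf q)\,\Pi'(\mathbf q)\le\psi\big(\log H(\mathbf q)\big).\tag{0.3}
$$
If $\Sigma=S$, the left side is $c\big(L(\mathbf q)\big)\Pi'(\mathbf q)$.

**Theorem.** *Let $\psi$ be positive and non-increasing.*

*(a) For $v\in\Sigma$ let $U_v\subset K_v^{d_v}$ be open and let $\mathbf f_v:U_v\to K_v^n$ be analytic. Assume that $1,f_{1,v},\dots,f_{n,v}$ are linearly independent over $K_v$ on every nonempty open subset of $U_v$. If*
$$
\sum_{k\ge1}k^{ns-1}\psi(k)<\infty,\tag{0.4}
$$
*then for Haar-almost every $x\in\prod U_v$ the solutions of (0.3) with $\mathbf y=\mathbf f(x)$ have bounded height.*

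*(b) If $\Sigma=S$, $n\ge2$ and the series diverges, then for almost every $\mathbf y\in K_S^n$ the solutions of (0.3) have unbounded height.*

The critical function is therefore $(\log H)^{-ns}$. For $K=\mathbb Q$ and $S=\{\infty\}$ this agrees with [BKM]. The extra logarithms contributed by extra places are familiar from the metric theory of the mixed Littlewood problem [BHV].

These results extend the existing theory, and fall short of a full zero–one law. Divergence is proved only in the ambient space, and not on proper submanifolds.

**0.4.** The proofs rest on the combinatorial nondivergence theorem [KT, Theorem 5.1]. The units create one difficulty: a coordinate $q_i$ can be the largest at some place while $c(q_i)$ stays bounded. The usual lower bounds for the covolumes of rational subspaces then fail.

In §2 we prove a nondivergence estimate relative to a subspace. In §3 we apply it to a coordinate subspace chosen by minimization, and obtain Theorem 0.2. Weighting covolumes by rank goes back to Kleinbock [K]. The choice of subspace is a simple instance of the Harder–Narasimhan argument of Breuillard and de Saxcé [BS], whose subspace theorem for manifolds is the closest relative of Theorem 0.2.

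Theorem 0.3(a) is proved in §4, using the division into large and small gradients from [BKM]. Part (b) is proved in §5 by the classical method of pairwise independence [Sp]. Open questions are collected in §6.

## 1. Boxes in $K_S$

**1.1.** Constants implied by $\ll$ and $\asymp$ may depend on $K$, $S$, the dimensions, the maps and measures, and the ball under consideration. They never depend on $\mathbf q$, on a subspace, or on the sides of a box. At a complex place $|\cdot|_v$ is the square of the modulus, and the constant in the triangle inequality is absorbed in the notation. At every place the set $\{|z|_v\le r\}$ has Haar measure $\asymp r$.

We use two standard consequences of Dirichlet's unit theorem.

(U1) If $r_v>0$ and $\prod_{v\in S}r_v=1$, there is $u\in\mathcal O^*$ with $|u|_v\asymp r_v$ for all $v\in S$.

(U2) Every translate of the box $\{z\in K_S:|z|_v\le r_v\ \forall v\}$ contains $\ll1+\prod r_v$ points of $\mathcal O$.

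For (U2), use (U1) to make the $r_v$ comparable, and cover the box by translates of the unit box.

**1.2.** Fix $\pi_v\in K_v$ with $|\pi_v|_v>1$, and call the integer powers of $\pi_v$ *grid elements*. Given elements $t_{i,v}\in K_v^*$, we always write
$$
N_i=\prod_{v\in S}|t_{i,v}|_v,\qquad T_v=\max_i|t_{i,v}|_v,\qquad t_{J,v}=\prod_{i\in J}t_{i,v}.
$$

## 2. Nondivergence relative to a subspace

**2.1.** Write $\|g\|_{\mu,B}$ for the supremum of $|g|$ on $B\cap\operatorname{supp}\mu$. Recall that $g$ is $(C,\alpha)$-good on a set if, for every ball $B'$ in that set with center in $\operatorname{supp}\mu$ and every $\varepsilon>0$,
$$
\mu\{x\in B':|g(x)|<\varepsilon\}\le C\big(\varepsilon/\|g\|_{\mu,B'}\big)^\alpha\mu(B').
$$
Maxima of good functions are good. A product $\prod g_v(x_v)$ of good functions of separate variables is good on the product space. In both cases the new constants depend only on the old ones and on the number of factors [KT, Lemma 2.1 and Corollary 2.3].

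Let $X$ be Besicovitch and $\mu$ uniformly Federer. Let $B$ be a ball, and $\tilde B$ the concentric ball of $3^m$ times the radius. Suppose that to each element $W$ of a poset of length at most $m$ there is attached a continuous function $\phi_W\ge0$, which is $(C,\alpha)$-good on $\tilde B$ and satisfies $\|\phi_W\|_{\mu,B}\ge\rho$. Suppose also that at each point only finitely many $\phi_W$ are less than $\rho$.

Call $x$ *$(\varepsilon,\rho)$-marked* if there is a chain, possibly empty, such that $\varepsilon\le\phi_W(x)\le\rho$ for its members and $\phi_W(x)\ge\rho$ for every other $W$ comparable with all its members. Then [KT, Theorem 5.1] states that, for $\varepsilon\le\rho$, the unmarked points of $B$ have measure
$$
\ll(\varepsilon/\rho)^\alpha\mu(B).\tag{2.1}
$$
The constant depends only on $m$, $C$ and the Besicovitch and Federer constants.

**2.2.** For $v\in S$ let $h_v(x):K_v^m\to K_v^{m_v}$ be injective linear maps depending continuously on $x\in\tilde B$. We extend them to exterior powers, which carry the maximum norm in the standard basis $\{e_J\}$. For a $K$-subspace $W\subset K^m$ of dimension $r\ge1$, choose a nonzero $w=\sum w_Je_J\in\bigwedge^rW$ and put
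$$
\operatorname{cov}_x(W)=\prod_{v\in S}\|h_v(x)w\|_v\prod_{v\notin S}\|w\|_v,\qquad \operatorname{cov}_x(0)=1.
$$
By the product formula this does not depend on $w$. The product formula also gives
$$
\prod_{v\notin S}\|w\|_v\ge c(w_J)^{-1}\quad\text{whenever }w_J\ne0.\tag{2.2}
$$

**Lemma.** *Let $W_0\subsetneq K^m$ be a subspace, and let $\Phi>0$ and $R,c_0\ge1$. Assume that*

1. *every function $x\mapsto\operatorname{cov}_x(W)$ is $(C,\alpha)$-good on $\tilde B$;*
2. *$\operatorname{cov}_x(W_0)\le c_0\Phi$ for all $x\in B$;*
3. *$\|\operatorname{cov}_\bullet(W)\|_{\mu,B}\ge c_0^{-1}\Phi R^{\dim W-\dim W_0}$ for all $W\supsetneq W_0$.*

*Let $E$ be the set of $x\in B$ for which some $\mathbf q\in\mathcal O^m\smallsetminus W_0$ satisfies $\|h_v(x)\mathbf q\|_v\le c_0$ for all $v\in S$. Then $\mu(E)\ll R^{-\alpha}\mu(B)$. The constant may depend on $C$, $\alpha$ and $c_0$, but not otherwise on $h$, $W_0$, $\Phi$ or $R$.*

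*Proof.* For $W\supset W_0$ put
$$
\phi_W(x)=\frac{\operatorname{cov}_x(W)}{\Phi R^{\dim W-\dim W_0}}.
$$
Apply §2.1 to the poset of subspaces strictly containing $W_0$, with $\rho=1/c_0$. For fixed $x$, injectivity of the $h_v(x)$ bounds $\operatorname{cov}_x(W)$ below by a constant multiple of the height of $W$. So the finiteness condition follows from Northcott's theorem.

Suppose that $x\in E$ is $(\varepsilon,\rho)$-marked, with chain $W_1\subsetneq\dots\subsetneq W_l$, and let $\mathbf q$ be a vector witnessing $x\in E$. Let $i\in\{0,\dots,l\}$ be the largest index with $\mathbf q\notin W_i$, and set $W=W_i+K\mathbf q$. This subspace is comparable with every member of the chain, so $\phi_W(x)\ge\varepsilon$.

On the other hand $\|a\wedge b\|_v\ll\|a\|_v\|b\|_v$, with constant $1$ at the finite places, and $\|\mathbf q\|_v\le1$ for $v\notin S$. Hence $\operatorname{cov}_x(W)\ll\operatorname{cov}_x(W_i)$. We have $\phi_{W_i}(x)\le c_0$, by (2) if $i=0$ and by the definition of marking otherwise. It follows that $\phi_W(x)<c_1/R$ for a constant $c_1$.

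Thus no point of $E$ is $(c_1/R,\rho)$-marked. If $c_1/R\le\rho$, the claim follows from (2.1). Otherwise it is trivial. $\square$

## 3. Proof of Theorem 0.2

**3.1.** Put $F_{0,v}=1$ and $F_{i,v}=f_{i,v}$ for $i\ge1$. The statement is local. As in [KT, §10.7], we may assume that $\mu$ is uniformly Federer and work on a ball $B=\prod B_v$ with the following properties:

- the $F_{i,v}$ are bounded on $3^{n+1}B_v$;
- their linear combinations are good there, with common constants;
- they are linearly independent on $B_v\cap\operatorname{supp}\mu_v$.

Since all norms on $K_v^{n+1}$ are equivalent,
$$
\Big\|\sum a_iF_{i,v}\Big\|_{\mu_v,B_v}\asymp\max|a_i|_v.\tag{3.1}
$$

Fix a nonempty $I\subset\{0,\dots,n\}$ and let $m=\#I$. It suffices to treat those $\mathbf q$ whose set of nonzero coordinates is exactly $I$. We regard them as elements of $\mathcal O^I$, and in this section all indices run over $I$.

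**3.2. Proposition.** *There is $\alpha>0$ with the following property. Let $t_{i,v}\in K_v^*$ for $v\in S$, let $\delta_v\in K_v^*$ for $v\in\Sigma$, and put*
$$
V=\prod_{v\in\Sigma}\frac{|\delta_v|_v}{T_v}\ \prod_{i\in I}N_i.
$$
*Then the set of $x\in B$ for which the system*
$$
0<|q_i|_v\le|t_{i,v}|_v\quad(i\in I,\ v\in S),\qquad |L_v(\mathbf q)|_v\le|\delta_v|_v\quad(v\in\Sigma)
$$
*has a solution $\mathbf q\in\mathcal O^I$, with $\mathbf y=\mathbf f(x)$, has measure $\ll V^{\alpha/m}$.*

*Proof.* We may assume $V\le1$. Define
$$
h_v(x)\mathbf q=\big((q_i/t_{i,v})_{i\in I},\ L_v(\mathbf q)/\delta_v\big),
$$
omitting the last coordinate when $v\notin\Sigma$. For $w\in\bigwedge^rK_v^I$, the coordinates of $h_v(x)w$ are
$$
\frac{w_J}{t_{J,v}}\quad(\#J=r)\qquad\text{and}\qquad\frac1{\delta_v\,t_{J',v}}\sum_{j\notin J'}\pm F_{j,v}(x_v)\,w_{J'\cup\{j\}}\quad(\#J'=r-1),\tag{3.2}
$$
those of the second kind occurring only for $v\in\Sigma$. Hence condition (1) of Lemma 2.2 holds, with $C$ and $\alpha$ independent of the parameters.

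For $v\in\Sigma$ let $\theta_v(J)$ be the maximum of $1$ and the numbers $|t_{j,v}/\delta_v|_v$ with $j\in J$. For $v\notin\Sigma$ let $\theta_v(J)=1$. By (3.1) and (3.2),
$$
\sup_{x\in B\cap\operatorname{supp}\mu}\|h_v(x)w\|_v\ \asymp\ \max_J\frac{|w_J|_v\,\theta_v(J)}{|t_{J,v}|_v},
$$
and the upper bound holds at every $x\in B$. Put
$$
\Phi(J)=\prod_{v\in S}\theta_v(J)\prod_{j\in J}N_j^{-1}.
$$
The factors of $\operatorname{cov}_x(W)$ depend on separate variables. So (2.2) gives
$$
\|\operatorname{cov}_\bullet(W)\|_{\mu,B}\gg\Phi(J)\quad\text{whenever the Plücker coordinate $w_J$ of $W$ is nonzero.}\tag{3.3}
$$
For the coordinate subspace $K^J$ we also have $\operatorname{cov}_x(K^J)\ll\Phi(J)$ on $B$.

Let $R=V^{-1/m}$. Since $\Phi(\varnothing)=1$ and $\Phi(I)\ge V^{-1}=R^m$, the minimum of $\Phi(J)R^{-\#J}$ over all $J\subset I$ is attained at a proper subset $J_0$. Therefore
$$
\Phi(J)\ge\Phi(J_0)R^{\#J-\#J_0}\quad\text{for every }J.
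$$
Together with (3.3), this shows that conditions (2) and (3) of Lemma 2.2 hold for $W_0=K^{J_0}$ and $\Phi=\Phi(J_0)$. A solution of the system has no zero coordinate, so it lies outside $W_0$. The lemma now gives the bound. $\square$

**3.3.** *Proof of Theorem 0.2.* Choose $A$ with $A\alpha/(n+1)>(n+2)s+1$. Let $k$ be large, and suppose that
$$
e^k\le H(\mathbf q)<e^{k+1},\qquad D_{\mathbf f(x)}(\mathbf q)\,\Pi(\mathbf q)<k^{-A}.\tag{3.4}
$$
By (U1) we may assume that $\|\mathbf q\|_v\asymp e^{k/s}$ for all $v\in S$. Since $c(q_i)\ge1$, it follows that $e^{-k}\ll|q_i|_v\ll e^k$.

Let $t_{i,v}$ be the smallest grid element with $|t_{i,v}|_v\ge|q_i|_v$. Let $\delta_v$ be the smallest grid element with
$$
|\delta_v|_v\ge\max\big(|L_v(\mathbf q)|_v,\ e^{-(n+2)k}T_v\big).
$$
Then $|\delta_v|_v\ll T_v$, and there are $\ll k^{(n+2)s}$ possibilities for the parameters.

If the maximum equals its first term for every $v\in\Sigma$, then $V\ll k^{-A}$ by (3.4). Otherwise the inequality $\Pi(\mathbf q)\le H(\mathbf q)^{n+1}$ gives $V\ll e^{-k}\ll k^{-A}$.

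By Proposition 3.2, the set of $x\in B$ for which (3.4) is solvable has measure $\ll k^{(n+2)s-A\alpha/(n+1)}$. This is summable in $k$, and the Borel–Cantelli lemma completes the proof. $\square$

## 4. Proof of Theorem 0.3(a)

**4.1.** We begin with three reductions.

We may assume that $\Sigma=S$. Indeed, for $v\notin\Sigma$ let $\mathbf f_v$ be the identity map on the open unit ball of $K_v^n$. There $|L_v(\mathbf q)|_v\ll\|\mathbf q\|_v$, so the assertion for $S$ and a multiple of $\psi$ implies the assertion for $\Sigma$, by Fubini's theorem.

We may consider only solutions with $q_1\cdots q_n\ne0$. Deleting some of the $f_i$ preserves the hypotheses and (0.4), and for $\mathbf q=(q_0,0,\dots,0)$ the left side of (0.3) equals $H(\mathbf q)$.

We may assume that $\psi(k)\ge k^{-ns-1}$, by increasing $\psi$.

Next, fix a point of $\prod U_v$. The elements of a finite-dimensional space of analytic functions are good, with common constants, on a common neighborhood of any given point. To see this, apply [KT, Theorem 4.3] to a basis $1,g_1,\dots,g_N$ of the space of germs with the constants adjoined. At a complex place, pass to real and imaginary parts.

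We apply this to the span of $1$ and all minors of the matrix whose rows are $F_v=(1,\mathbf f_v)$ and its first partial derivatives. We work on a small ball $B=\prod B_v$ around our point, such that $3^{n+1}B$ lies well inside these neighborhoods and each $\mathbf f_v$ is given there by one power series. Denote Haar measure by $\lambda$.

**4.2.** From now on $i$ runs over $1,\dots,n$, including in the definition of $T_v$. A *system of level $k$* is a collection of grid elements $t_{i,v}$ and $\delta_v$ satisfying
$$
N_i\ge1,\qquad \max(T_v,|\delta_v|_v)\asymp e^{k/s},\qquad V:=\prod_v|\delta_v|_v\prod_iN_i\asymp\psi(k),\tag{4.1}
$$
with suitable fixed implied constants. A *solution at $x$* of the system is a vector $\mathbf q\in\mathcal O^{n+1}$ with
$$
|t_{i,v}/\pi_v|_v<|q_i|_v\le|t_{i,v}|_v,\qquad|q_0+\varphi_v(x_v)|_v\le|\delta_v|_v\qquad(v\in S),\tag{4.2}
$$
where $\varphi_v=\sum_iq_if_{i,v}$.

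Let $\mathbf q$ satisfy (0.3) at $x\in B$, with $e^k\le H(\mathbf q)<e^{k+1}$ and $k$ large. We claim that a unit multiple of $\mathbf q$ solves a system of level $k$. Normalize $\mathbf q$ so that $\|\mathbf q\|_v\asymp e^{k/s}$, and let (4.2) determine the $t_{i,v}$. Then $\max(T_v,|L_v(\mathbf q)|_v)\asymp e^{k/s}$.

Choose grid elements with $|L_v(\mathbf q)|_v\le|\delta_v|_v\ll e^{k/s}$ for which $V\ll\psi(k)$. Now increase them one step at a time, keeping $|\delta_v|_v\ll e^{k/s}$. When all of them have size $e^{k/s}$ we have $V\gg e^k$, so at some stage $V\asymp\psi(k)$. This proves the claim.

There are
$$
\ll k^{ns-1}\tag{4.3}
$$
systems of level $k$. Indeed, the $(n+1)s$ parameters have absolute value $\ll e^{k/s}$, and the product of these absolute values is $\gg k^{-ns-1}$. So each parameter takes $\ll k$ values. At each place one parameter is $\asymp e^{k/s}$. This leaves $ns$ parameters, whose product is prescribed up to a bounded factor.

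By (4.3), (0.4) and the Borel–Cantelli lemma, it remains to prove the following.

**Proposition.** *There is $\beta>0$ such that, for large $k$ and every system of level $k$, the set of $x\in B$ at which the system has a solution has measure $\ll V+e^{-\beta k}$.*

For a solution at $x$ put
$$
\eta_v(x_v)=\|\nabla\varphi_v(x_v)\|_v/T_v\ll1.
$$
We say that the solution has *large gradient* if $\prod_v\eta_v(x_v)^2\ge e^{-k}$, and *small gradient* otherwise. The proposition follows from the next two lemmas.

**4.3. Lemma.** *The set of $x\in B$ admitting a solution with large gradient has measure $\ll V$.*

*Proof.* Fix $q_1,\dots,q_n$. By (U2) there are $\ll\prod N_i$ choices, so it suffices to prove the bound $\ll\prod|\delta_v|_v$ for each of them.

Let $a\in B_v$ with $\eta=\eta_v(a)>0$, and let $P=\{x:\|x-a\|_v\le c'\eta\}$, where $c'>0$ is a small constant. On $P$, the first partial derivatives and partial difference quotients of $\varphi_v$ differ from the corresponding derivatives at $a$ by $\ll c'\eta T_v$. This follows from the power series expansion. Hence on $P$
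$$
\eta_v(x)\asymp\eta,\qquad|\varphi_v(x)-\varphi_v(a)|_v\ll\eta^2T_v.\tag{4.4}
$$
Moreover, along the coordinate with the largest partial derivative at $a$, the function $\varphi_v$ expands distances by a factor $\gg\eta T_v$. By Fubini's theorem, for every $z\in K_v$,
$$
\lambda\{x\in P:|z+\varphi_v(x)|_v\le|\delta_v|_v\}\ll\frac{|\delta_v|_v}{\max(\eta^2T_v,|\delta_v|_v)}\,\lambda(P).\tag{4.5}
$$

By the Besicovitch covering theorem, we can cover $\{a\in B_v:\eta_v(a)>0\}$ by such sets $P$ with bounded multiplicity. Consider a product $\prod P_v$ of members of these covers, with centers $a_v$, which contains a point admitting a solution with large gradient. Put
$$
M=\prod_v\max\big(\eta_v(a_v)^2T_v,\ |\delta_v|_v\big).
$$
By (4.1), (4.4) and $\eta_v\ll1$, we have $M\gg e^k\prod_v\eta_v(a_v)^2\gg1$.

By (4.4), all $q_0$ that give a solution somewhere in $\prod P_v$ lie in a translate of a box of volume $\ll M$. By (U2) there are $\ll M$ of them. By (4.5), each contributes measure $\ll M^{-1}\prod|\delta_v|_v\cdot\lambda(\prod P_v)$. Summing over $q_0$, and then over the products $\prod P_v$, gives the required bound. $\square$

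**4.4. Lemma.** *For some $\beta>0$, the set of $x\in B$ admitting a solution with small gradient has measure $\ll e^{-\beta k}$.*

*Proof.* Put $\tau=e^{-k/4s}$. For a solution with small gradient there is $u\in S$ such that
$$
\|\nabla\varphi_u(x_u)\|_u\le\tau^2T_u.\tag{4.6}
$$
Fix $u$, and let $G=\{i:|t_{i,u}|_u\ge\tau T_u\}$. Let $\alpha_0\le1$ be a common exponent of goodness, with respect to the $|\cdot|_v$, for the spaces in §4.1. Put $\gamma=\alpha_0/2n$.

*Case 1: $N_i\le\tau^{-\gamma}$ for all $i\in G$.* By (U2) there are $\ll\tau^{-n\gamma}$ choices of $(q_i)_{i\in G}$. Fix one, and put $g=\sum_{i\in G}q_if_{i,u}$. By (4.6) and the definition of $G$,
$$
\|\nabla g(x_u)\|_u\ll\tau T_u.
$$
The gradients $\nabla f_{i,u}$ are linearly independent on $B_u$, and $\max_{i\in G}|q_i|_u\asymp T_u$ by (4.2). Hence $\sup_{B_u}\|\nabla g\|_u\gg T_u$. By goodness, the displayed inequality holds on a set of measure $\ll\tau^{\alpha_0}$. The total measure is $\ll\tau^{\alpha_0/2}$.

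*Case 2: $N_j>\tau^{-\gamma}$ for some $j\in G$.* Let $\kappa\in K_u$ satisfy $|\kappa|_u\asymp\tau$. Define
$$
h_v(x)\mathbf q=\big(L_v(\mathbf q)/\delta_v,\ q_1/t_{1,v},\dots,q_n/t_{n,v}\big),
$$
and for $v=u$ append the $d_u$ coordinates of $\nabla\varphi_u(x_u)/(\kappa t_{j,u})$. By (4.2) and (4.6), a solution satisfies $\|h_v(x)\mathbf q\|_v\ll1$ for all $v$. Condition (1) of Lemma 2.2 holds by §4.1.

We claim that every nonzero subspace $W\subset K^{n+1}$ satisfies
$$
\sup_{x\in B}\operatorname{cov}_x(W)\gg\tau^{-\gamma}.\tag{4.7}
$$
Let $w_J$ be the Plücker coordinates of $W$, and recall that $V\ll1$.

Suppose first that $w_J\ne0$ for some $J$ which does not contain both $0$ and $j$. Remove one element from $J$ so that the remaining set $J'$ contains neither. Consider the coordinate of $h_v(x)w$ formed from $L_v$ and the $q_i$ with $i\in J'$. As in (3.1) and (3.2), its supremum on $B_v$ is $\gg|w_J|_v/|\delta_vt_{J',v}|_v$. Multiplying over $v$ and using (2.2), we obtain
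$$
\sup_B\operatorname{cov}_x(W)\gg V^{-1}\prod_{i\notin J'}N_i\ge V^{-1}N_j\gg\tau^{-\gamma}.
$$

Suppose next that every $J$ with $w_J\ne0$ contains both $0$ and $j$, and fix such a $J$. For $v\ne u$, the same argument with $J'=J\smallsetminus\{0\}$ gives the lower bound $|w_J|_v/|\delta_vt_{J',v}|_v$.

At $u$, take the coordinate formed from $L_u$, the $l$-th partial derivative of $\varphi_u$, and the $q_i$ with $i\in J\smallsetminus\{0,j\}$. By our assumption only one term of its expansion is nonzero, so it equals
$$
\pm\frac{\partial_lf_{j,u}(x_u)\,w_J}{\kappa\,\delta_u\,t_{J',u}}.
$$
The function $f_{j,u}$ is not constant, so $\partial_lf_{j,u}$ does not vanish identically on $B_u$ for some $l$. Multiplying over $v$ now gives
$$
\sup_B\operatorname{cov}_x(W)\gg\tau^{-1}V^{-1}\gg\tau^{-\gamma}.
$$
This proves (4.7).

Apply Lemma 2.2 with $W_0=0$, $\Phi=1$ and $R=\tau^{-\gamma/(n+1)}$. It bounds the measure in Case 2 by a constant times a fixed positive power of $\tau$. Summing over $u$ proves the lemma, and with it Theorem 0.3(a). $\square$

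## 5. Proof of Theorem 0.3(b)

**5.1.** We may assume that $\psi\le1$, and restrict $\mathbf y$ to a bounded set $Y$. For large $k$ fix grid elements with $|t_{1,v}|_v\asymp e^{k/s}$. For $i\ge2$, let $t_{i,v}$ range over the grid elements with $e^{k/2s}\le|t_{i,v}|_v\le e^{k/s}$. This gives $\gg k^{(n-1)s}$ disjoint shells
$$
\{\mathbf q'\in\mathcal O^n:\ |t_{i,v}/\pi_v|_v<|q_i|_v\le|t_{i,v}|_v\ \ \forall i,v\}.
$$

Each shell contains $\gg\prod N_i$ vectors whose coordinates generate the unit ideal. This is the usual sieve. The shell contains $\asymp\prod N_i$ vectors, and they equidistribute modulo any fixed ideal because all its sides tend to infinity. The number of them divisible by a prime ideal $\mathfrak p$ is $\ll N(\mathfrak p)^{-n}\prod N_i$, and $\sum N(\mathfrak p)^{-n}$ converges since $n\ge2$.

If two such vectors are proportional, they differ by a unit and have the same height. Their levels $k$ then differ by $O(1)$, so the unit is bounded at every place. Thus each of our vectors is proportional to only $O(1)$ others.

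**5.2.** Fix a box around $0$ in $K_S$ which injects into the compact group $\mathbb T=K_S/\mathcal O$. For a vector $\mathbf q'$ of level $k$ as above, let $Z_{\mathbf q'}$ be the set of $z$ in this box with
$$
c(z)\le\varepsilon_{\mathbf q'}:=\psi(k+k_0)\Big/\prod_ic(q_i),
$$
where $k_0$ is a large integer depending on $Y$. Since $\varepsilon_{\mathbf q'}\ll e^{-k}$,
$$
\lambda(Z_{\mathbf q'})\asymp\varepsilon_{\mathbf q'}\big(\log1/\varepsilon_{\mathbf q'}\big)^{s-1}\gg k^{s-1}\varepsilon_{\mathbf q'}.
$$
By §5.1, the sum of these measures over the vectors of level $k$ is $\gg k^{ns-1}\psi(k+k_0)$. So the total sum diverges. It still diverges over a suitable family of pairwise non-proportional vectors.

For non-proportional $\mathbf q'$ and $\mathbf q''$, the map $\mathbf y\mapsto(\mathbf q'\cdot\mathbf y,\ \mathbf q''\cdot\mathbf y)$ is a surjective homomorphism $\mathbb T^n\to\mathbb T^2$, and so it preserves normalized Haar measure. Hence the events $\mathbf q'\cdot\mathbf y\in Z_{\mathbf q'}+\mathcal O$ in our family are pairwise independent, with probabilities proportional to $\lambda(Z_{\mathbf q'})$. Almost every $\mathbf y$ therefore belongs to infinitely many of them.

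Let $\mathbf y\in Y$ belong to one of level $k$. Choose $q_0\in\mathcal O$ with $q_0+\mathbf q'\cdot\mathbf y\in Z_{\mathbf q'}$, and put $\mathbf q=(q_0,\mathbf q')$. Then $\|\mathbf q\|_v\asymp e^{k/s}$ for all $v$, so $|\log H(\mathbf q)-k|\le k_0$. Consequently
$$
c\big(L(\mathbf q)\big)\Pi'(\mathbf q)\le\psi(k+k_0)\le\psi\big(\log H(\mathbf q)\big).\qquad\square
$$

## 6. More on multiplicative approximation

**6.1. Divergence on manifolds.** We expect Theorem 0.3(b) to hold on every manifold covered by part (a). The exact independence used in §5 is not available there.

**6.2. Vectors of units.** It is natural to ask whether, for analytic manifolds, (0.2) holds with every $A>ns$. Theorem 0.3 does not decide this, because $H\Pi'$ can be much larger than $\Pi$. The extreme case is that of vectors all of whose coordinates are units. For these, (0.2) only concerns values of $D_{\mathbf y}$ of logarithmic size, and §4 gives no power saving.
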